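# A short self-contained proof that Blocking is constant-competitive on minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baligács, Disser, Heinrich and Schweitzer proved that, for every graph $H$ and every $\delta>0$, the exploration algorithm $\mathrm{Blocking}_\delta$ is constant-competitive on $H$-minor-free graphs. Their proof rests on the theorem that minor-free graphs have light spanners, whose known proofs use long hierarchical clustering arguments. We prove both theorems from first principles. The main step chooses a tree whose chords are as heavy as possible relative to its own weight, and compares it with the trees obtained by one deletion or one exchange.

## 1. Introduction

Graphs are finite, simple and undirected, with edge weights $w\ge 0$. We write $d_G$ for distance in $G$, and $w(X)$ for the total weight of $X$.

### The problem and the algorithm

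In online graph exploration [10], an agent must visit all vertices of an unknown connected graph and return to its start. On visiting a vertex, it learns the neighbours and the weights of the incident edges. An algorithm is *$c$-competitive* if the length of its walk is always at most $c\cdot\mathrm{OPT}$, where $\mathrm{OPT}$ is the length of a shortest closed walk through all vertices.

A *boundary edge* $(y,x)$ has $y$ visited and $x$ unvisited. A path is *internally explored* if its internal vertices are visited. A boundary edge $e=(y,x)$ is *blocked* by a boundary edge $e'=(y',x')$ if $w(e')<w(e)$ and some internally explored $y$–$x'$ path has length at most $(1+\delta)w(e)$. The following algorithm [10, 14] is called on the start vertex.

> $\mathrm{Blocking}_\delta(v)$: While there is an unblocked boundary edge $e=(y,x)$ such that $y=v$ or $e$ was previously blocked by an edge $(u,v)$:
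> 1. walk from $v$ to $y$ on a shortest internally explored path, and traverse $e$;
> 2. call $\mathrm{Blocking}_\delta(x)$;
> 3. return from $x$ to $v$ on a shortest internally explored path.

### Results

Let $\sigma_H\ge1$ be such that every $H$-minor-free graph with $k$ vertices has at most $\sigma_Hk$ edges. This sparsity is all that we use about minors. For $h=|V(H)|$, one can take $\sigma_H=2^h$ (Mader [13]; the appendix recalls the short proof), and in fact $\sigma_H=O(h\sqrt{\log h})$ [11, 15].

**Theorem 1.** *For every graph $H$ and every $\delta>0$, $\mathrm{Blocking}_\delta$ is $c$-competitive on $H$-minor-free graphs, where*
$$c=O\big((1+\delta)\,\sigma_H\,\varepsilon^{-2}\log(2/\varepsilon)\big),\qquad \varepsilon=\min(\delta,1).$$

This is the main theorem of [3], with an explicit bound.

A graph has *weighted girth greater than $2+\varepsilon$* [9] if $w(C)>(2+\varepsilon)w(e)$ for every cycle $C$ and every edge $e$ of $C$. Equivalently:

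$$\text{for every edge } e=uv,\text{ every $u$–$v$ walk avoiding $e$ is longer than }(1+\varepsilon)w(e).\tag{$*$}$$

**Theorem 2.** *Let $0<\varepsilon\le1$, let $G$ be a connected $H$-minor-free graph satisfying $(*)$, and let $M$ be a spanning tree of $G$. Then*
$$w(G)=O\big(\sigma_H\,\varepsilon^{-2}\log(2/\varepsilon)\big)\,w(M).$$

The greedy $(1+\varepsilon)$-spanner satisfies $(*)$ and contains a minimum spanning tree [1]. So Theorem 2 implies that minor-free graphs have light spanners.

### Previous work

Constant competitiveness was proved for planar graphs by Kalyanasundaram and Pruhs [10], and for bounded genus by Megow, Mehlhorn and Schweitzer [14].

Baligács, Disser, Heinrich and Schweitzer [3] reduced the minor-free case to the light spanner theorem of Borradaile, Le and Wulff-Nilsen [6], which gives lightness $O(\sigma_H\varepsilon^{-3}\log(1/\varepsilon))$. Nearly all the difficulty lies in that theorem. Its proof, building on [8], reduces to unit-weight tree edges and constructs a hierarchy of clusters. Each level is built in four phases, subject to diameter and credit invariants.

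Le and Solomon [12] refined this method to obtain lightness $\tilde O(h/\varepsilon+1/\varepsilon^2)$ for $K_h$-minor-free graphs, which is optimal up to logarithmic factors. Bodwin [4] gave a direct counting proof of light spanner bounds for general graphs, but those bounds grow with the number of vertices. The later work [5] on minor-free graphs still uses the charging scheme of [6] as a black box.

Very recently, Baligács, Coester and Zbysiński [2] gave a different algorithm that is constant-competitive on all graphs. Their result does not cover $\mathrm{Blocking}_\delta$, which is not constant-competitive in general [14].

Their Theorem 9 is the closest relative of our Lemma 3. Roughly, it says that a family of edges is light if detours by lighter edges, and such paths between designated ends of equal-weight members, are at least 64 times the edge weight. Its proof rebuilds a tree scale by scale, pruning it and exchanging unbranched paths for edges of the family. We use the same two operations. For small $\delta$, however, we must work with detour factor $1+\varepsilon$ and separation $\varepsilon/4$ in place of 64.

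### What is new

The contribution is the proof of Theorem 2, and with it a complete elementary proof of Theorem 1 for all $\delta>0$. The new idea is to work with a single extremal tree. No structure is passed from one scale to the next, and only one local modification is considered at a time. There is no cluster hierarchy, credit invariant, subdivision or rounding.

The resulting bound is better by a factor $1/\varepsilon$ than the one used in [3]. It does not improve on [12].

The separation condition (1) below is the *gap property* of Chandra, Das, Narasimhan and Soares [7]. Contracting small clusters to obtain a simple minor, as in Section 3, is standard (see [6]). Section 4 reproves the short reduction of [3, 14].

## 2. Separated chords are light

An *arc* $(u,v)$ is an edge $uv$ with a chosen end $u$, its *tail*. It has the weight of that edge. An arc is a *chord* of a tree $T\subseteq G$ if both its ends lie in $T$ but its edge does not. Trees need not be spanning. For a set $A$ of arcs, let $A(T)$ be the set of chords of $T$ that belong to $A$.

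**Lemma 3.** *Let $0<\varepsilon\le 1$ and let $G$ be any graph satisfying $(*)$. Let $A$ be a set of arcs of positive weight such that*
$$d_G(\operatorname{tail}a,\operatorname{tail}b)>\tfrac{\varepsilon}{4}\min\{w(a),w(b)\}\qquad\text{for all distinct }a,b\in A.\tag{1}$$
*Then $w(A(T))=O(\varepsilon^{-2}\log(2/\varepsilon))\,w(T)$ for every tree $T\subseteq G$.*

**Proof.** We may assume that some tree has a chord in $A$. Every such tree has positive weight by $(*)$. Among these trees, choose $T$ maximizing
$$\lambda=w(A(T))/w(T).$$
Then $w(A(T'))\le\lambda w(T')$ for every tree $T'\subseteq G$, and it suffices to bound $\lambda$.

For $\ell>0$, let $n(\ell)$ be the number of arcs in $A(T)$ with weight in $[\ell,2\ell]$. We will show that
$$n(\ell)\le\frac{208}{\varepsilon}\sum_{a\in A(T)}\min\Big\{1,\frac{12\,w(a)}{\lambda\varepsilon\ell}\Big\},\tag{2}$$
and then integrate over $\ell$. Fix $\ell$ with $n(\ell)>0$, call these $n(\ell)$ arcs *active*, and put $r=\varepsilon\ell/12$.

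**Step 1: cut $T$ into pieces that meet little chord weight.** Let each $a\in A(T)$ place mass $\min\{1,w(a)/(\lambda r)\}$ on each of its two ends. Root $T$. While the remaining tree has mass at least 1, take a deepest vertex whose remaining subtree has mass at least 1, put that vertex in a set $Z$, and discard its subtree.

Every component of $T-Z$ then has mass less than 1. Each round discards mass at least 1, so
$$|Z|\le 2\sum_{a\in A(T)}\min\Big\{1,\frac{w(a)}{\lambda r}\Big\}.\tag{3}$$

The choice of $T$ enters only through the following statement.

> **(E)** If $T'\subseteq G$ is a tree, and a single component of $T-Z$ contains an end of every arc in $A(T)\setminus A(T')$, then $w(T)-w(T')<r$.

Indeed, that component has mass less than 1, so these arcs have total weight less than $\lambda r$. Hence $\lambda w(T')\ge w(A(T'))>\lambda w(T)-\lambda r$.

The set $Z$ is nonempty. Otherwise (E), with $T'$ a single vertex, would give $w(T)<r$, whereas an active arc forces $w(T)>\ell$ by $(*)$.

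Let $S$ be the smallest subtree of $T$ containing $Z$. Call a vertex of $S$ a *node* if it lies in $Z$ or has degree at least 3 in $S$. All leaves of $S$ lie in $Z$, so there are fewer than $2|Z|$ nodes. They divide $S$ into fewer than $2|Z|$ paths, which we call *segments*. For $x\in V(T)$, let $\bar x$ be the first vertex of $S$ on the path in $T$ from $x$ to $S$.

**Step 2: every $x\in V(T)$ satisfies $d_T(x,\bar x)<r$.** If $x\notin S$, delete from $T$ the component of $T-V(S)$ containing $x$. This leaves a tree and saves weight at least $d_T(x,\bar x)$. The deleted vertices lie in one component of $T-Z$, so (E) applies.

**Step 3: if $a=(u,v)$ is active, then $\bar u$ lies on a segment, at distance less than $2\ell+r$ along it from one of its ends.** By $(*)$, Step 2 and $\varepsilon w(a)\ge12r$,
$$d_T(\bar u,\bar v)>(1+\varepsilon)w(a)-2r>w(a)+r.\tag{4}$$
In particular $S$ has an edge, and the claim is clear if $\bar u$ is a node.

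Otherwise, follow $S$ from $\bar u$ towards $\bar v$, and stop at the first vertex $z$ that is a node or equals $\bar v$. Let $P$ be the path traversed, and let
$$U=\{x\in V(T):\bar x\text{ is an internal vertex of }P\}.$$
Deleting $U$ and the edges of $P$ from $T$ leaves two trees, one containing $u$ and the other containing $v$. Join them by the edge $uv$ to obtain a tree $T'$.

Every arc in $A(T)\setminus A(T')$ has an end in $U\cup\{u\}$. Since $P-z$ avoids $Z$, this set lies in the component of $T-Z$ containing $\bar u$. So (E) gives
$$w(P)-w(a)\le w(T)-w(T')<r.$$
By (4), this rules out $z=\bar v$. Thus $z$ is a node, and $w(P)<2\ell+r$, as claimed.

**Step 4: count.** By (1), the tails $u$ of the active arcs are pairwise more than $\varepsilon\ell/4=3r$ apart in $T$. By Step 2, the corresponding vertices $\bar u$ are pairwise more than $r$ apart. So in Step 3, each end of each segment accounts for at most $2\ell/r+2\le26/\varepsilon$ active arcs. Therefore $n(\ell)\le4|Z|\cdot26/\varepsilon$, and (3) gives (2).

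**Step 5: integrate.** Let $\frac12\le p<1$. For every $s>0$,
$$\int_{s/2}^{s}p\ell^{p-1}\,d\ell=(1-2^{-p})s^p\ge\frac{s^p}{4},
\qquad
\int_0^\infty\min\{1,s/\ell\}\,p\ell^{p-1}\,d\ell=\frac{s^p}{1-p}.$$
Multiply (2) by $p\ell^{p-1}$ and integrate over $\ell>0$. This gives
$$\frac14\sum_{a\in A(T)}w(a)^p\le\frac{208}{\varepsilon(1-p)}\Big(\frac{12}{\lambda\varepsilon}\Big)^p\sum_{a\in A(T)}w(a)^p.$$
The sums cancel, leaving
$$\lambda\le\frac{12}{\varepsilon}\Big(\frac{832}{\varepsilon(1-p)}\Big)^{1/p}.$$

Already $p=\frac12$ gives $\lambda=O(\varepsilon^{-3})$, which suffices for constant competitiveness. For the stated bound, put $L=2+\ln(1/\varepsilon)$, $p=1-1/L$ and $X=832L/\varepsilon$. Since $\ln X=O(L)$, we have $X^{1/p}=X\cdot X^{1/(L-1)}=O(X)$. Hence $\lambda=O(L/\varepsilon^2)$. ∎

## 3. Proof of Theorem 2

Let $F$ be the set of edges of positive weight outside $M$. Go through both orientations of all edges of $F$, in order of nonincreasing weight. Select an arc $a$ if its tail is at distance more than $\varepsilon w(a)/4$ from the tails of all previously selected arcs. The set $A$ of selected arcs satisfies (1), and $A(M)=A$.

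For $t>0$, let $F_t$ and $A_t$ consist of the members of $F$ and $A$ of weight at least $t$. We claim that
$$|F_t|\le\sigma_H|A_t|.\tag{5}$$

Assume $F_t\neq\emptyset$, and let $N$ be the set of tails of $A_t$. By the selection rule, each end of each $e\in F_t$ is within distance $\varepsilon w(e)/4$ of $N$. Take a shortest-path forest rooted at $N$. It partitions $V(G)$ into $|N|$ trees, and joins each vertex $x$ to its root by a path $Q_x$ of length $d_G(x,N)$.

* *No edge $e=uv\in F_t$ has both ends in one tree.* Otherwise $Q_u$ and $Q_v$ would form a $u$–$v$ walk shorter than $w(e)$. Such a walk avoids $e$, contradicting $(*)$.

* *No two edges of $F_t$ join the same two trees.* Suppose that $e=uv$ and $e'=u'v'$ do, with $w(e')\le w(e)$, with $u,u'$ in one tree and $v,v'$ in the other. The paths $Q_u,Q_{u'},Q_{v'},Q_v$ each have length at most $\varepsilon w(e)/4$, so they avoid $e$. Together with $e'$, they form a $u$–$v$ walk of length at most $(1+\varepsilon)w(e)$, contradicting $(*)$.

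Contracting the trees therefore turns $F_t$ into the edge set of a simple minor of $G$ on $|N|\le|A_t|$ vertices. This proves (5). Consequently
$$w(G)-w(M)=\int_0^\infty|F_t|\,dt\le\sigma_H\int_0^\infty|A_t|\,dt=\sigma_H\,w(A(M)),$$
and Lemma 3 completes the proof. ∎

## 4. Proof of Theorem 1

Run $\mathrm{Blocking}_\delta$ on a connected $H$-minor-free graph $G$. Let $B$ be the set of edges chosen by the while loops. Note that a path that is internally explored remains so.

**The algorithm explores $G$.** Each iteration visits a new vertex, so the algorithm terminates, and it ends at the start vertex. Suppose that boundary edges remain, and let $e=(y,x)$ be a lightest one. It is unblocked at the end.

If $e$ was never blocked, the call on $y$ could not have finished. Otherwise, consider the last time $e$ became unblocked. At that time an edge $(u,v)$ blocking it ceased to be a boundary edge, because $v$ was visited. Then $e$ satisfied the loop condition throughout the call on $v$, so that call could not have finished. Both cases are contradictions.

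**The cost is at most $2(2+\delta)w(B)$.** Suppose the call on $v$ chooses $e=(y,x)$. Either $y=v$, or $e$ was once blocked by an edge $(u,v)$. In both cases the walk from $v$ to $y$ has length at most $(1+\delta)w(e)$. So line 1 costs at most $(2+\delta)w(e)$, and line 3 costs no more than line 1.

**The edges of $B$ lie in a graph satisfying $(*)$.** Order $E(G)$ by nondecreasing weight. Among edges of equal weight, put those of $B$ first, in the order in which they were chosen. Let $M$ be the minimum spanning tree that Kruskal's algorithm produces from this order.

Let $C$ be a cycle in $B\cup M$, and let $e$ be its last edge in the order. Kruskal's algorithm rejects $e$, so $e\in B$. Consider the moment when $e=(y,x)$ was chosen. Follow $C-e$ from $y$ to the first unvisited vertex $x'$, possibly $x'=x$. This path is internally explored and ends with a boundary edge $e'$.

The edge $e'$ precedes $e$ in the order and has not yet been chosen, so the tie-breaking rule gives $w(e')<w(e)$. Since $e'$ does not block $e$, the path is longer than $(1+\delta)w(e)$. Thus $w(C)>(2+\delta)w(e)$. As $e$ is a heaviest edge of $C$, the graph $B\cup M$ satisfies $(*)$ with $\varepsilon=\min(\delta,1)$.

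**Conclusion.** The graph $B\cup M$ is $H$-minor-free, and $w(M)\le\mathrm{OPT}$. By Theorem 2, the cost of the algorithm is at most
$$2(2+\delta)\,w(B\cup M)=O\big((1+\delta)\,\sigma_H\,\varepsilon^{-2}\log(2/\varepsilon)\big)\cdot\mathrm{OPT}.\qquad∎$$

## Appendix: Mader's bound

We recall the standard proof that a graph with $k\ge1$ vertices and at least $2^hk$ edges has a $K_h$ minor. Use induction on $h$; the case $h=1$ is trivial.

Take a minimal nonempty simple minor $J$ with $|E(J)|\ge2^h|V(J)|$, and a non-isolated vertex $x$ of $J$. By minimality, contracting any edge $xy$ removes more than $2^h$ edges, so $x$ and $y$ have at least $2^h$ common neighbours. The neighbourhood of $x$ thus induces a graph of minimum degree at least $2^h$. By induction, this graph has a $K_{h-1}$ minor. Adding $x$ gives a $K_h$ minor. ∎
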